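# Many-excitation bound states in multidimensional waveguide quantum electrodynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how many excitations can be trapped in a $d$-dimensional lattice of qubits coupled by crossing waveguides. For one excitation, Dinc, Hayward and Brańczyk conjectured that the collective decay rates of such a network follow from those of linear chains (dimensional reduction of poles, DRoP). We prove DRoP in a form that includes retardation. We then establish a dimensional reduction for bound states in the continuum with any number of excitations: the *maximal* filling of a network is at most the *average* filling of the dark states of one of its chains. This explicit bound holds for every delay and all coupling strengths, and it is approached as the other sides of the network grow. For $d\ge2$, a uniform hyper-cubic network of $N$ qubits traps up to $N/2-\Theta(N^{1-1/(2d)})$ excitations. We also find the memory capacity up to a constant per waveguide, and show that square networks have no subradiant states at half filling.

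## I. Introduction

Qubits that share a waveguide can hold excitations in states that do not radiate [1,2]. These dark states, or bound states in the continuum (BICs), are candidates for quantum memories and have been controlled in superconducting circuits [3]. In a linear chain of $N$ qubits their many-body structure is well understood: dark and strongly subradiant states persist up to half filling [1,4,5]. Recently, Giovine-López *et al.* [6] classified all BICs of a Bragg-spaced chain at arbitrary delay. These BICs are spanned by photon-dressed products of two-qubit singlets and carry at most $\lfloor N/2\rfloor$ excitations.

Much less is known about networks. Dinc, Hayward and Brańczyk [7] introduced hyper-rectangular lattices of crossing waveguides and conjectured that their single-excitation decay rates are sums of chain decay rates. From this DRoP conjecture they counted the single-excitation BICs and inferred a trade-off between dimension and memory. They left the proof and the effect of retardation open. Later work treated photon pairs and flat bands in two dimensions [8,9]. In particular, Ref. [8] writes the Markovian Hamiltonian as a sum of chain Hamiltonians, so Markovian DRoP is implicit there. To our knowledge, neither the number of excitations that a network can trap nor the size of its full dark subspace has been determined.

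In this paper, we first give a short proof of DRoP with retardation. Our main result concerns all excitation numbers, where the saturation of the qubits breaks the linear structure behind DRoP. We show that a dimensional reduction survives, and that it gives the exact limiting filling of a network with one side of fixed length. We then use the many-body theory to quantify the trade-off proposed in Ref. [7].

## II. Theory and Results

### A. System model

We use the model of Ref. [7]. There are $N=\prod_nN_n$ qubits at the sites $x=(x_1,\dots,x_d)$, with $1\le x_n\le N_n$ and $N_n\geq2$. A lossless waveguide $\ell$ runs along each of the $M=\sum_nN/N_n$ lattice lines. On a waveguide in direction $n$, qubit $x$ sits at position $u_x=ax_n$. With $\hbar=v_g=1$,

$$
\begin{aligned}
H_0&=\Omega\sum_x\sigma_x^\dagger\sigma_x+\sum_{\ell,\pm}(\mp i)\int du\,\psi_{\ell\pm}^\dagger\partial_u\psi_{\ell\pm},\\
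H&=H_0+\sum_\ell\sum_{x\in\ell}g_{\ell x}\big[\sigma_x^\dagger F_\ell(u_x)+\text{h.c.}\big].
\end{aligned}\tag{1}
$$

Here $\sigma_x$ is a lowering operator, $\psi_{\ell\pm}$ are the right- and left-moving fields, and $F_\ell=\psi_{\ell+}+\psi_{\ell-}$. We allow arbitrary couplings $g_{\ell x}>0$. We call the network *uniform* if $g_{\ell x}=\sqrt{\gamma_n/2}$ along direction $n$, as in Ref. [7]. We write $\theta=\Omega a$ and $Z_x=2\sigma_x^\dagger\sigma_x-1$.

The total number $k$ of excited qubits and photons is conserved, and $k/N$ is the *filling*. A BIC is a normalizable eigenstate of $H$.

### B. Collective decay rates with retardation

For one excitation of energy $\Omega+\Delta$ in a uniform network, the equations of motion are [7]

$$
\begin{gathered}
t^{(n)}_{x+\hat n}e^{-i\varphi}=t^{(n)}_x-i\sqrt{\gamma_n/2}\,e_x,\qquad
r^{(n)}_{x+\hat n}e^{i\varphi}=r^{(n)}_x+i\sqrt{\gamma_n/2}\,e_x,\\
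\Delta e_x=\sum_n\sqrt{\gamma_n/2}\,\big(t^{(n)}_x+r^{(n)}_x\big),
\end{gathered}\tag{2}
$$

where $\varphi=\theta+\Delta a$. The collective decay rates are the values $\Gamma=2i\Delta$ at which a nonzero solution exists without incoming light. The Markov approximation replaces $\varphi$ by $\theta$.

Without incoming light, the first two equations give

$$t^{(n)}+r^{(n)}=-i\sqrt{\gamma_n/2}\;G_n(\varphi)\,e,$$

where the matrix $[G_n]_{jl}=e^{i\varphi|j-l|}$ acts on the $n$th coordinate only. The third equation becomes $\Gamma e=\sum_n\gamma_nG_ne$. We now triangularize each $G_n$ on its own tensor factor and call its eigenvalues $z^{(n)}_s(\varphi)$. This triangularizes the sum, which proves the following.

**Proposition 1.** *At any delay, the collective decay rates are the zeros of*

$$
\det\Big(\Gamma-\sum_n\gamma_nG_n\Big)=\prod_{s_1,\dots,s_d}\Big[\Gamma-\sum_{n=1}^d\gamma_n\,z^{(n)}_{s_n}\big(\theta-i\Gamma a/2\big)\Big].\tag{3}
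$$

In the Markov approximation the zeros are the $N$ sums $\sum_n\gamma_nz^{(n)}_{s_n}(\theta)$, counted with multiplicity. This is the DRoP conjecture. With retardation the reduction persists, provided that all chains are evaluated at the same $\Gamma$-dependent phase.

### C. Dimensional reduction for many excitations

We now take Bragg spacing, $\theta=m\pi$, and define

$$
J_\ell=\sum_{x\in\ell}g_{\ell x}e^{-i\Omega u_x}\sigma_x,\qquad
\mathcal D=\bigcap_\ell\ker J_\ell=\bigoplus_k\mathcal D_k .\tag{4}
$$

The phases are signs. They can be removed by $\sigma_x\to(-1)^{m(x_1+\dots+x_d)}\sigma_x$, and we omit them when discussing $\mathcal D$. In App. A we extend the correspondence found for chains in Ref. [6].

**Proposition 2.** *For $\theta=m\pi$ and any delay, every BIC with $k$ excitations has energy $k\Omega$. Taking the zero-photon component maps these BICs isomorphically onto $\mathcal D_k$.*

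The count of Ref. [7] is $\dim\mathcal D_1=\prod_n(N_n-1)$ for uniform networks. We want to find

$$k_{\max}=\max\{k:\mathcal D_k\ne0\}.$$

A small uniform network shows why the method used for chains is insufficient. A single-excitation dark state occupies at least $2^d$ qubits, since every line that meets its support does so at least twice. Products of such states on disjoint qubits therefore reach a filling of at most $2^{-d}$. In a $3\times3$ network, two disjoint rectangles of four qubits do not even fit. Nevertheless, the two-excitation state

$$
\sum_{\pi\in S_3}\operatorname{sgn}(\pi)\sum_{i<j}\sigma^\dagger_{i,\pi(i)}\sigma^\dagger_{j,\pi(j)}|0\rangle\tag{5}
$$

is dark. Indeed, after any $J_\ell$ acts, each remaining term occurs once for an even and once for an odd permutation.

The filling of this state is $2/9$. A chain of three qubits has one dark state with $k=0$ and two with $k=1$, so its *average* dark filling is also $2/9$. This agreement reflects a general law.

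A chain of $L$ qubits has $c_k=\binom Lk-\binom L{k-1}$ independent dark states for each $0\le k\le\lfloor L/2\rfloor$ [1]. Summation by parts gives their average filling,

$$
f(L)=\frac{\sum_kkc_k}{L\sum_kc_k}
=\frac{L+1}{2L}-\frac{2^{L-1}}{L\binom{L}{\lfloor L/2\rfloor}}
=\frac12-\sqrt{\frac{\pi}{8L}}+O(L^{-1}).\tag{6}
$$

For $L=2,3,4,5,6$ it equals $\frac14,\frac29,\frac7{24},\frac7{25},\frac{19}{60}$.

**Theorem 1.** *Let $d\ge2$ and $\theta=m\pi$, with arbitrary delay. Any direction may be labeled as direction 1.*

*(i) For all couplings,*

$$k_{\max}/N\le f(N_1).\tag{7}$$

*(ii) For a uniform network,*

$$k_{\max}/N\ge f(N_1)-\sum_{n\ge2}N_n^{-1/2}.\tag{8}$$

*(iii) For all couplings, with $\eta=\sum_{n\ge2}1/N_n$,*

$$k_{\max}/N\ge f(N_1)-\sqrt{\tfrac18N_1\,\eta\,\ln(e+e/\eta)}.\tag{9}$$

*In particular, $k_{\max}/N\to f(N_1)$ as $N_2,\dots,N_d\to\infty$ at fixed $N_1$, whatever the couplings.*

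We prove (i) in App. B, and (ii) and (iii) in App. C.

The upper bound can be exact at finite size. For uniform networks in $d=2$, tiling with $2\times2$ dark states and with the state (5) gives $k_{\max}=\lfloor N_2/2\rfloor$ for $N_1=2$ and $k_{\max}=\lfloor2N_2/3\rfloor$ for $N_1=3$.

The proof of (i) allows complex couplings. In the Markov regime, a state that does not radiate is annihilated by the operators $J_\ell$ for any qubit positions. In that regime, Eq. (7) therefore also holds away from Bragg spacing and under positional disorder. Unlike DRoP, it requires no symmetry of the couplings.

For a uniform hyper-cubic network with fixed $d\ge2$, Eqs. (6)–(8) give

$$
\sqrt{\frac\pi8}-o(1)\;\le\;\frac{N/2-k_{\max}}{N^{1-1/(2d)}}\;\le\;\sqrt{\frac\pi8}+d-1+o(1).\tag{10}
$$

The filling thus tends to $1/2$ in every dimension, well above the value $2^{-d}$ reached by products. However, the deficit $N/2-k_{\max}$, which is at most $1/2$ in a chain, grows as $N^{3/4}$ in $d=2$ and as $N^{5/6}$ in $d=3$.

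### D. Memory capacity and subradiance

The BICs can encode $\log_2\dim\mathcal D$ logical qubits. For an isolated chain this number is $L-\frac12\log_2(L+1)+O(1)$, so its waveguide costs about $\frac12\log_2(L+1)$ qubits. In App. D we show that these costs add in a network, even though every qubit is shared by $d$ waveguides.

**Theorem 2.** *For a uniform network with $\theta=m\pi$ and any delay,*

$$
\log_2\dim\mathcal D=N-\frac12\sum_{n=1}^d\frac N{N_n}\log_2(N_n+1)+\epsilon M,\tag{11}
$$

*where $-\frac12\log_2\frac{\pi e}2\le\epsilon\le\frac{d-1}2\log_2e$.*

This makes the trade-off of Ref. [7] quantitative. At fixed $d$, a large hyper-cubic network loses $(\frac12+o(1))N^{1-1/d}\log_2N$ qubits of capacity. The loss increases with the dimension, but it is always a vanishing fraction of $N$.

Finally, one may ask whether states above $k_{\max}$ can still be long-lived. For square networks we show in App. E that this is possible only within a window of fillings of width $O(L^{-1/2})$.

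**Theorem 3.** *Consider a uniform $L\times L$ network in the Markov regime, with $\gamma_1=\gamma_2=\gamma$ and any $\theta$. Every state with $k$ excitations has a total emission rate of at least*

$$
\gamma\,\frac{4L(L-1)}{L+2}\left(\frac kN-\frac1{2(1+L^{-1/2})}\right).\tag{12}
$$

The same bound applies to the real part of every collective decay rate in that sector. At half filling it grows as $2\gamma\sqrt L$, whereas a half-filled Bragg-spaced chain has perfectly dark states.

## III. Conclusion

We have proved DRoP with retardation and shown that linear chains also govern the many-excitation BICs of a network. The average dark filling of a chain bounds the maximal filling of the network, and equals it in the limit where the other sides are long. The capacity lost to each waveguide is that of an isolated chain, up to a constant.

For hyper-cubic networks we have found the exponent of the deficit from half filling, but Eq. (10) leaves its prefactor open. We have also neglected non-radiative loss, and our lower bounds establish existence without giving a preparation scheme. Since the densest BICs are not products of small dark states, finding such a scheme is a natural next step.

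## Appendix A: Bound states at arbitrary delay

Here we prove Proposition 2. The first half adapts the induction of Ref. [6] to a lattice. The converse in Ref. [6] uses singlet products, so we give a different construction.

Let $H\Psi=E\Psi$ with $\Psi$ normalizable, and set $K=E-H$. The commutators of $\psi_{\ell\pm}$ and $\sigma_x$ with $H$ give

$$
\begin{aligned}
(K\pm i\partial_u)\,\psi_{\ell\pm}(u)\Psi&=\sum_{x\in\ell}g_{\ell x}\delta(u-u_x)\sigma_x\Psi,\\
(K-\Omega)\,\sigma_x\Psi&=-Z_x\sum_{\ell\ni x}g_{\ell x}F_\ell(u_x)\Psi .
\end{aligned}\tag{A1}
$$

Since $K$ is self-adjoint, $\|\psi_{\ell\pm}(u)\Psi\|^2$ is constant on every interval free of qubits. Its integral is at most $k$, so it vanishes on both semi-infinite ends of the waveguide. Integrating from the left, we obtain

$$
\begin{aligned}
\psi_{\ell\pm}(u)\Psi&=\mp i\sum_{y\in\ell,\,u_y<u}g_{\ell y}e^{\pm iK(u-u_y)}\sigma_y\Psi,\\
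F_\ell(u)\Psi&=2\sum_{y\in\ell,\,u_y<u}g_{\ell y}\sin[K(u-u_y)]\,\sigma_y\Psi .
\end{aligned}\tag{A2}
$$

The second expression is continuous in $u$, so $F_\ell(u_x)\Psi$ is unambiguous.

We show that $K\sigma_x\Psi=\Omega\sigma_x\Psi$ by induction on $x_1+\dots+x_d$. Only sites $y$ with a smaller coordinate sum contribute to $F_\ell(u_x)\Psi$. For these we may replace $K$ by $\Omega$, and the sine then vanishes because $\theta=m\pi$. The second line of Eq. (A1) completes the step.

It follows that $\psi_{\ell\pm}(u)\Psi=S_{\ell\pm}(u)\Psi$, with

$$
S_{\ell\pm}(u)=\mp i\sum_{y\in\ell,\,u_y<u}g_{\ell y}e^{\pm i\Omega(u-u_y)}\sigma_y .
$$

Beyond the last qubit, $S_{\ell\pm}\propto J_\ell$. Hence $J_\ell\Psi=0$, and the zero-photon component $\chi$ of $\Psi$ lies in $\mathcal D_k$. The operators $S$ commute with the fields, so $\chi$ determines every multiphoton amplitude. In particular, $\chi\neq0$.

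Each $\sigma_x$ maps a BIC to zero or to a BIC whose energy is lower by $\Omega$. Removing the $k$ excitations of a configuration present in $\chi$ leaves the vacuum, so $E=k\Omega$.

Conversely, take $\chi\in\mathcal D_k$ and set

$$
\Psi=e^Q\chi,\qquad Q=\sum_{\ell,\pm}\int du\,\psi^\dagger_{\ell\pm}(u)S_{\ell\pm}(u),
$$

where each integral runs from the first to the last qubit of $\ell$. The series terminates at order $k$, so $\Psi$ is normalizable. We have

$$(\mp i\partial_u-\Omega)S_{\ell\pm}=-\sum_{x\in\ell}g_{\ell x}\delta(u-u_x)\sigma_x.$$

Therefore $[H_0,Q]=-\sum g_{\ell x}\sigma_xF^\dagger_\ell(u_x)$, up to endpoint terms that contain a factor $J_\ell$. All these terms commute with $Q$, and the endpoint terms annihilate $\chi$. Thus $H_0$ and the emission terms of $H$ together map $\Psi$ to $k\Omega\Psi$. The absorption terms give zero, because $F_\ell(u_x)\Psi=(S_{\ell+}+S_{\ell-})(u_x)\Psi=0$. ∎

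## Appendix B: Upper bound on the filling

We change the inner product on each chain so that a certain commutator becomes linear in the excitation number. This is the balancing method of Kempf and Ness [10] and King [11], which is also used to prove that tensor products preserve semistability (see, e.g., Ref. [12]). The argument below is self-contained.

Write $L=N_1$, $h=\lfloor L/2\rfloor$, $\mu=Lf(L)$ and $b=N/L$. Conjugation by $\prod_x\lambda_x^{\sigma_x^\dagger\sigma_x}$ rescales each $\sigma_x$ by $1/\lambda_x$ and preserves $k$. We may therefore assume that all couplings in direction 1 equal one. Then

$$\mathcal D\subset W=V^{\otimes b},$$

where $V=\bigoplus_{k=0}^hV_k$ is the dark space of one chain and $\dim V_k=c_k$.

Each $\sigma_i$ of the chain restricts to a map $s_i:V_k\to V_{k-1}$. Taking adjoints within $V$, we have for $1\le k\le h$

$$
\sum_is_i^\dagger s_i\Big|_{V_k}=k,\qquad
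\sum_is_is_i^\dagger\Big|_{V_{k-1}}=\frac{kc_k}{c_{k-1}} .\tag{B1}
$$

The first identity says that $\sum_i\|\sigma_iv\|^2=k\|v\|^2$. For the second, $V_{k-1}$ is irreducible under permutations of the qubits by Schur–Weyl duality. The operator commutes with these permutations, so it is a scalar, and its trace fixes the value.

**Claim.** *Let $w_1,\dots,w_L$ be nonzero complex numbers and let $\varepsilon>0$. There is an invertible $P=\bigoplus_kP_k$ on $V$ such that the operators $\tilde s_i=w_iPs_iP^{-1}$ satisfy*

$$
\sum_i[\tilde s_i,\tilde s_i^\dagger]\le\mu-\hat k+\varepsilon,\tag{B2}
$$

*where $\hat k$ is the excitation number.*

*Proof.* Set $\beta_k=\sum_{j<k}(\mu-j)c_j$. Since $\mu$ is the mean of $j$ with weights $c_j$, we have $\beta_0=\beta_{h+1}=0$ and $\beta_k>0$ for $1\le k\le h$.

If all $|w_i|=1$, choose scalars $P_k$ with $|P_{k-1}/P_k|^2=\beta_k/(kc_k)$. By Eq. (B1), the left side of Eq. (B2) then equals $(\beta_{k+1}-\beta_k)/c_k=\mu-k$ on $V_k$.

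For general $w_i$, consider

$$
U(P)=\sum_i\operatorname{tr}\tilde s_i^\dagger\tilde s_i+\sum_k(k-\mu)\ln\det P_k^\dagger P_k .
$$

We first show that $U$ is bounded below. Let $P_k^\dagger P_k$ have orthonormal eigenvectors $|k,p\rangle$ and eigenvalues $e^{\lambda_{kp}}$. Let $\bar\lambda_k$ be the average of $\lambda_{kp}$ over $p$, and put $y_k=\bar\lambda_k-\bar\lambda_{k-1}$. With $w=\min_i|w_i|$, the first term of $U$ is at least

$$
w^2\sum_{k=1}^h\sum_{p,q}\Big(\sum_i|\langle k-1,q|s_i|k,p\rangle|^2\Big)e^{\lambda_{k-1,q}-\lambda_{kp}} .
$$

By Eq. (B1), the weights in parentheses have constant row sums, constant column sums and total $kc_k$. We apply Jensen's inequality to this term and summation by parts to the second term of $U$. The result is

$$
U(P)\ge\sum_{k=1}^h\big(w^2kc_ke^{-y_k}+\beta_ky_k\big),
$$

which is bounded below because $\beta_k>0$.

Now add the penalty $\varepsilon\ln[\operatorname{tr}(PP^\dagger)\operatorname{tr}((PP^\dagger)^{-1})]$ to $U$. The sum is invariant under multiplication of $P$ by a scalar, and it diverges with the condition number of $P$. It therefore attains a minimum.

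At the minimum, vary $P\to e^{\tau A}P$, with $A$ Hermitian and block diagonal. The derivative at $\tau=0$ vanishes for all such $A$, which gives

$$
\sum_i[\tilde s_i,\tilde s_i^\dagger]+\hat k-\mu
=\varepsilon\left(\frac{(PP^\dagger)^{-1}}{\operatorname{tr}((PP^\dagger)^{-1})}-\frac{PP^\dagger}{\operatorname{tr}(PP^\dagger)}\right)\le\varepsilon .\qquad∎
$$

To prove Theorem 1(i), take $0\ne\chi\in\mathcal D_k$ and label the direction-1 chains by $\alpha=1,\dots,b$. Summing $J_\ell\chi=0$ over all direction-2 waveguides with $x_1=i$ gives

$$\sum_\alpha w_{i\alpha}s_i^{(\alpha)}\chi=0,$$

with every $w_{i\alpha}\ne0$. Apply the Claim to each chain. The nonzero vector $\tilde\chi=\bigotimes_\alpha P^{(\alpha)}\chi$ has $k$ excitations and is annihilated by each $T_i=\sum_\alpha\tilde s_i^{(\alpha)}$. Operators on different chains commute, so

$$
0\le\sum_i\|T_i^\dagger\tilde\chi\|^2
=\sum_i\langle\tilde\chi|[T_i,T_i^\dagger]|\tilde\chi\rangle
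\le(b\mu-k+b\varepsilon)\|\tilde\chi\|^2 .
$$

Letting $\varepsilon\to0$ gives $k\le b\mu=Nf(N_1)$. ∎

## Appendix C: Lower bounds on the filling

We keep the notation of App. B. Waveguides in directions $n\ge2$ are called *transverse*.

### 1. Uniform couplings

Here we may take $J_\ell=\sum_{x\in\ell}\sigma_x$. We identify the basis state $|T\rangle$, in which the set $T$ is excited, with the function $\xi^T=\prod_{x\in T}\xi_x$ of a configuration $\xi\in\{0,1\}^N$. Excitation number then becomes polynomial degree. Let $Y_\ell=\sum_{x\in\ell}\xi_x$.

The following step is an instance of the orbit-harmonics method [13], which was applied to contingency tables in Ref. [14].

**Claim.** *Let $\Lambda$ be a set of waveguides, and let $X$ be a set of configurations on which $Y_\ell$ is constant for each $\ell\in\Lambda$. Every polynomial of degree at most $k$ agrees on $X$ with a state in $\bigcap_{\ell\in\Lambda}\ker J_\ell$ that has at most $k$ excitations.*

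*Proof.* The orthogonal complement of the joint kernel is the sum of the ranges of the $J_\ell^\dagger$. A state with $k$ excitations can thus be written as $\chi+\sum_{\ell\in\Lambda} J_\ell^\dagger\chi_\ell$, where $\chi$ is in the joint kernel and each $\chi_\ell$ has $k-1$ excitations. The state $J_\ell^\dagger|T\rangle$ is the function $(Y_\ell-|T\cap\ell|)\,\xi^T$, which on $X$ is a multiple of $\xi^T$. The sum therefore has degree at most $k-1$ on $X$, and induction on $k$ finishes the proof. ∎

Let $X$ consist of the configurations with exactly $h$ ones on every direction-1 chain. Then $|X|=\binom Lh^b=\dim W$. Apply the Claim with $\Lambda$ the direction-1 waveguides. It shows that a polynomial basis of the functions on $X$ has at most $\sum_{j\le k}\dim W_j$ members of degree at most $k$, for every $k$. Hence *the average degree of any such basis is at least $b\mu$*, the average excitation number in $W$.

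We next construct a basis whose average degree is close to $k_{\max}$. For a transverse waveguide $\ell$, let $\bar y_\ell$ be the mean of $Y_\ell$ on $X$. Order the integers by their distance from $\bar y_\ell$, breaking ties arbitrarily, and denote this order by $\prec_\ell$. An integer $v$ has at most $2|v-\bar y_\ell|$ predecessors.

Split $X$ into the nonempty sets $X_y$ on which the transverse sums take the values $y=(y_\ell)$, and define

$$
p_y=\prod_{\ell\ \text{transverse}}\;\prod_{v\prec_\ell y_\ell}(Y_\ell-v).
$$

This polynomial is a nonzero constant on $X_y$. It vanishes on $X_{y'}$ unless $y'_\ell\succeq_\ell y_\ell$ for every $\ell$.

By the Claim with $\Lambda$ the set of all waveguides, the functions on $X_y$ have a basis of $|X_y|$ polynomials $q$ of degree at most $k_{\max}$. The triangular vanishing pattern of the $p_y$ shows that the products $p_yq$ form a basis of the functions on $X$. Comparing average degrees, we find

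$$
b\mu\le k_{\max}+2\sum_{\ell\ \text{transverse}}\mathbb E\,|Y_\ell-\bar y_\ell|,
$$

where the expectation is uniform over $X$.

The sites of a waveguide in direction $n\ge2$ lie on distinct direction-1 chains, so their values are independent. Thus $\operatorname{Var}Y_\ell\le N_n/4$, and $2\,\mathbb E|Y_\ell-\bar y_\ell|\le\sqrt{N_n}$. There are $N/N_n$ such waveguides, and Eq. (8) follows. ∎

### 2. Arbitrary couplings

The $\eta N$ transverse operators $J_\ell$ commute and preserve $W$. Let $A_\ell$ be the adjoints of their restrictions to $W$. These also commute, and

$$W_k=\mathcal D_k\oplus\sum_\ell A_\ell W_{k-1}.$$

Hence $W$ is spanned by monomials of degree at most $N$ in the $A_\ell$, applied to $\mathcal D$. Counting these monomials gives

$$
\frac{\dim\mathcal D}{\dim W}\ge\binom{N+\eta N}{\eta N}^{-1}\ge(e+e/\eta)^{-\eta N}.
$$

On the other hand, $\mathcal D\subset\bigoplus_{k\le k_{\max}}W_k$. The same ratio is therefore at most $\Pr(\kappa_1+\dots+\kappa_b\le k_{\max})$, where the $\kappa_\alpha$ are independent and take the value $k$ with probability proportional to $c_k$.

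These variables have mean $\mu$ and lie in $[0,L/2]$. Since $k_{\max}\le b\mu$, Hoeffding's inequality [15] bounds the probability by $\exp[-8(b\mu-k_{\max})^2/(NL)]$. Comparing the two bounds gives Eq. (9). ∎

## Appendix D: Dimension of the dark subspace

*Lower bound.* By the Claim in App. C, $\dim\mathcal D$ is at least the number of configurations with any prescribed values of all $M$ sums $Y_\ell$. Let $\xi$ be uniform on $\{0,1\}^N$, and let $\mathsf H$ denote entropy in bits. The most likely value of $Y=(Y_\ell)$ has probability at least

$$2^{-\mathsf H(Y)}\ge\prod_\ell2^{-\mathsf H(Y_\ell)}.$$

Adding an independent uniform variable on $[0,1]$ to $Y_\ell$ gives a continuous variable with differential entropy $\mathsf H(Y_\ell)$. The Gaussian maximizes this entropy at fixed variance, so

$$
\mathsf H(Y_\ell)\le\tfrac12\log_2\!\big[2\pi e\big(\tfrac{N_n}4+\tfrac1{12}\big)\big]\le\tfrac12\log_2\!\big[\tfrac{\pi e}2(N_n+1)\big].
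$$

This proves the lower bound in Theorem 2.

*Upper bound.* Number the waveguides $\ell=1,\dots,M$ and assign each qubit to the first waveguide that contains it. This partitions the qubits into blocks $B_\ell$. Give weight $\ell$ to each excitation in $B_\ell$, and let $J'_\ell=\sum_{x\in B_\ell}\sigma_x$.

The operator $J'_\ell$ lowers the total weight by $\ell$, while the remaining terms of $J_\ell$ lower it by less. The lowest-weight component of any dark state is therefore annihilated by every $J'_\ell$. Filtering $\mathcal D$ by lowest weight gives

$$
\dim\mathcal D\le\dim\bigcap_\ell\ker J'_\ell
=\prod_\ell\binom{|B_\ell|}{\lfloor|B_\ell|/2\rfloor}
\le2^N\prod_\ell\frac1{\sqrt{|B_\ell|+1}} .\tag{D1}
$$

Now order the waveguides by independent uniform variables $\tau_\ell\in[0,1]$. Given $\tau_\ell$, the size $|B_\ell|$ is binomial with parameters $N_n$ and $p=(1-\tau_\ell)^{d-1}$. For such a variable,

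$$\mathbb E\,\frac1{|B_\ell|+1}\le\frac1{(N_n+1)p}.$$

Applying Jensen's inequality and then averaging over $\tau_\ell$, we obtain

$$
\mathbb E\ln(|B_\ell|+1)\ge\ln(N_n+1)-(d-1).
$$

Equation (D1) holds for every order, so we may average its logarithm. This gives the upper bound in Theorem 2. ∎

## Appendix E: Emission near half filling

In the Markov regime, the total emission rate is the expectation value of $\frac\gamma2\sum_{\ell,\pm}J_{\ell\pm}^\dagger J_{\ell\pm}$, where $J_{\ell\pm}=\sum_{x\in\ell}e^{\mp i\Omega u_x}\sigma_x$ [2]. For either sign, the unitary change $\sigma_{ij}\to e^{\pm i\theta(i+j)}\sigma_{ij}$ removes the relative phases. It therefore suffices to bound $\gamma\mathcal R$ from below, where

$$
\mathcal R=\sum_iR_i^\dagger R_i+\sum_jC_j^\dagger C_j,\qquad R_i=\sum_j\sigma_{ij},\quad C_j=\sum_i\sigma_{ij}.
$$

For $\lambda>0$, define $O_i=R_i+\lambda\sum_jZ_{ij}C_j$. We use $[\sigma,\sigma^\dagger]=-Z$, $[\sigma,Z]=2\sigma$ and $Z_{ij}C_jZ_{ij}=C_j-2\sigma_{ij}$. In the sector with $k$ excitations these give

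$$
\begin{aligned}
\sum_i[R_i,R_i^\dagger]&=N-2k,\\
\sum_{i,j}[R_i,C_j^\dagger Z_{ij}]&=-N+2\sum_jC_j^\dagger C_j,\\
\sum_{i,j}[Z_{ij}C_j,C_j^\dagger Z_{ij}]&=L(N-2k)+4k-4\sum_jC_j^\dagger C_j .
\end{aligned}
$$

Operators on different columns commute, so

$$
\sum_i[O_i,O_i^\dagger]=(1+L\lambda^2)(N-2k)-2\lambda N+4k\lambda^2+4\lambda(1-\lambda)\sum_jC_j^\dagger C_j .
$$

The last term is at most $\mathcal R$. By the Cauchy–Schwarz inequality,

$$
\|O_i\chi\|^2\le(1+\lambda^2L^2)\Big(\|R_i\chi\|^2+\frac1L\sum_j\|C_j\chi\|^2\Big),
$$

and hence $\sum_iO_i^\dagger O_i\le(1+\lambda^2L^2)\mathcal R$. We insert these bounds into $\sum_iO_iO_i^\dagger\ge0$ and choose $\lambda=L^{-1/2}$. The result is

$$
(L+2)\,\mathcal R\ge4k\,(1-1/L)-2N(1-L^{-1/2}).
$$

With $N=L^2$, this is Eq. (12). ∎

## References

[1] R. H. Dicke, Phys. Rev. **93**, 99 (1954).

[2] A. S. Sheremet, M. I. Petrov, I. V. Iorsh, A. V. Poshakinskiy, and A. N. Poddubny, Rev. Mod. Phys. **95**, 015002 (2023).

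[3] M. Zanner *et al.*, Nat. Phys. **18**, 538 (2022).

[4] A. V. Poshakinskiy and A. N. Poddubny, Phys. Rev. Lett. **127**, 173601 (2021).

[5] R. Holzinger *et al.*, Phys. Rev. Lett. **129**, 253601 (2022).

[6] F. Giovine-López, F. M. Quinteros, P. Barberis-Blostein, and P. Solano, "Multiple-excitation bound states in the continuum in waveguide QED with delay," arXiv:2612.08708.

[7] F. Dinc, L. E. Hayward, and A. M. Brańczyk, "Multidimensional super- and subradiance in waveguide quantum electrodynamics," arXiv:2003.04906.

[8] Y. Marques, I. A. Shelykh, and I. V. Iorsh, "Bound photonic pairs in 2D waveguide quantum electrodynamics," arXiv:2107.13207.

[9] M. Tečer, G. Calajó, and M. Di Liberto, "Flat band mediated photon-photon interactions in 2D waveguide QED networks," arXiv:2505.10623.

[10] G. Kempf and L. Ness, "The length of vectors in representation spaces," Lecture Notes in Math. **732**, 233 (1979).

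[11] A. D. King, Q. J. Math. **45**, 515 (1994).

[12] P. Das, U. V. Dubey, and N. Raghavendra, "Tensor product of representations of quivers," arXiv:2305.09159.

[13] A. M. Garsia and C. Procesi, Adv. Math. **94**, 82 (1992).

[14] J. Oh and B. Rhoades, "Zigzags, contingency tables, and quotient rings," arXiv:2503.19694.

[15] W. Hoeffding, J. Am. Stat. Assoc. **58**, 13 (1963).
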